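\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Iterated differentiation and the Hopf equation]{A short proof of the Hopf limit for the zeros of iterated derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_n$ be polynomials of degree $n$ with zeros in a compact convex set $S\subset\C$. Mart\'{\i}nez-Finkelshtein and Rakhmanov proved that if $Q_n'/(nQ_n)$ converges outside $S$, then so does $Q_n^{(k+1)}/(nQ_n^{(k)})$ as $k/n\to t<1$, and the limit solves the Hopf (inviscid Burgers) equation.

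We give a short proof that uses only the Gauss--Lucas theorem, Cauchy's estimates, and Gronwall's inequality on a straight segment. One estimate yields the convergence, together with the existence and uniqueness of the solution in the whole complement of $S$. It also gives a rate of convergence of the optimal order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the zeros of a polynomial that has been differentiated a number of times proportional to its degree. We first state the theorem to be proved, then review the existing arguments and explain how ours differs from them.

For $n\in\N$, let $Q_n$ be a polynomial of degree $n$. For $0\le k\le n$ put
\begin{equation}\label{def:v}
\sigma_{n,k}:=\frac1n\sum_{Q_n^{(k)}(y)=0}\delta_y,
\qquad
v_{n,k}(z):=\frac{Q_n^{(k+1)}(z)}{n\,Q_n^{(k)}(z)}=\int\frac{d\sigma_{n,k}(y)}{z-y},
\end{equation}
where zeros are repeated according to multiplicity. Thus $\sigma_{n,k}$ has mass $1-k/n$. The following is the main result of Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite[Theorem 1.1]{MFR}.

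\begin{thm}\label{thm:main}
Suppose that the zeros of all $Q_n$ lie in a compact convex set $S\subset \C$, and that $v_{n,0}\to u_0$ locally uniformly in $\Omega:=\C\setminus S$. If $k_n/n\to t\in[0,1)$, then
\[
v_{n,k_n}(z)\longrightarrow u(z,t)
\]
locally uniformly in $\Omega$, where $u$ is the unique solution of the Hopf equation
\begin{equation}\label{hopf}
\partial_t u=\frac{\partial_z u}{u}
\end{equation}
in $\Omega\times[0,1)$ with $u(z,0)=u_0(z)$.
\end{thm}

The case of real zeros came first. Steinerberger proposed a transport equation for their density \cite{St19}. By comparison with the work of Shlyakhtenko and Tao \cite{ST}, he predicted in \cite{St23} that the limit is a fractional free convolution power. Hoskins and Kabluchko \cite{HK} proved this from the exponential asymptotics of the coefficients of real-rooted polynomials, a method developed further in \cite{JKM}. Arizmendi, Garza-Vargas and Perales \cite{AGP} deduced it from the convergence of finite free multiplicative convolution.

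The shortest earlier derivation known to us is that of Arizmendi, Fujie, Perales and Ueda \cite{AFPU}. They show that differentiation rescales the finite free cumulants, and then apply the theorem of \cite{AP} that these converge to the free cumulants, which is proved by the combinatorics of set partitions. (An analytic treatment of the finite $R$-transform, through Laplace and Legendre transforms, is given in \cite{AF}.) The argument of \cite{AFPU} is stated for real zeros. Being algebraic, it should extend to complex ones, but it would still rest on \cite{AP}, and the assertions about \eqref{hopf} in $\Omega$ would need a separate proof.

For special families with complex zeros, the limit has also been found inside $S$. Powers of a fixed polynomial are treated by saddle point methods in \cite{BHS,HS}. Independent zeros with a common rotationally invariant law are treated in \cite{Jal,OR}; the first of these papers uses leave-one-out identities and concentration.

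The proof of Theorem~\ref{thm:main} in \cite{MFR} starts from the identity
\begin{equation}\label{euler}
v_{n,k+1}-v_{n,k}=\frac1n\,\frac{v_{n,k}'}{v_{n,k}},\qquad 0\le k<n,
\end{equation}
which is the logarithmic derivative of the quotient in \eqref{def:v}. It then establishes univalence of Cauchy transforms near infinity and solves \eqref{hopf} there by Rouch\'e's theorem. Finally, it compares the \emph{inverse} functions of $v_{n,k}$ with those of the solution, transfers the comparison back to the functions themselves, and continues analytically to $\Omega$.

We take \eqref{euler} from \cite{MFR} and need none of the later steps. The point is geometric. If $w$ is the value at $z\in\Omega$ of the Cauchy transform of a positive measure on $S$, then the ray from $z$ in the direction $1/w$ leads away from $S$. These rays are the characteristics of \eqref{hopf} traced backwards in time, so they can be followed down to $t=0$ without leaving $\Omega$. Along such a ray, the difference between $w$ and any approximate solution satisfies a scalar \emph{linear} differential equation with a small error. Gronwall's inequality then shows that the interpolants of $v_{n,k}$ form a Cauchy sequence. The proof uses no inverse functions, cumulants, subsequences or analytic continuation, and it does not require \eqref{hopf} to be solved in advance.

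Each tool is classical. The fact about rays comes from the usual proof of the Gauss--Lucas theorem \cite{Mar}, and the scheme of the argument is the Cauchy--Lipschitz proof that Euler polygons converge. Characteristics are applied to the limit equation in \cite{MFR}, and following an approximate Stieltjes transform along characteristics is a familiar device in random matrix theory; see, e.g., \cite{HL,vSW}. Our contribution is to combine these tools into a direct proof of Theorem~\ref{thm:main}.

\section{Main results}\label{sec:main}

We write $\|f\|_K=\max_K|f|$, and
\[
\mathcal C^\mu(z):=\int\frac{d\mu(y)}{z-y}
\]
for the Cauchy transform of a measure $\mu$. A \emph{solution} of \eqref{hopf} is a zero-free $C^1$ function of $(z,t)$, holomorphic in $z$, that satisfies the equation. No condition is imposed at infinity. We prove Theorem~\ref{thm:main} in the following quantitative form.

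\begin{thm}\label{thm:quant}
Under the assumptions of Theorem~\ref{thm:main}, let $0<T<1$.
\begin{enumerate}[(i)]
\item Equation \eqref{hopf} has exactly one solution $u$ in $\Omega\times[0,T]$ with $u(z,0)=u_0(z)$.
\item For each compact $K\subset\Omega$ there are a compact $K'\subset\Omega$ and a constant $C$, depending only on $S$, $K$ and $T$, such that
\begin{equation}\label{rate}
\|v_{n,k}-u(\cdot,k/n)\|_K\le C\Bigl(\frac1n+\|v_{n,0}-u_0\|_{K'}\Bigr),\qquad 0\le k\le Tn.
\end{equation}
\item For all $(z,t)\in\Omega\times[0,T]$, the point $z+t/u(z,t)$ belongs to $\Omega$, and
\begin{equation}\label{subord}
u(z,t)=u_0\Bigl(z+\frac{t}{u(z,t)}\Bigr).
\end{equation}
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows at once. By (i), the solutions for different $T$ agree. If $k_n/n\to t$, we take $T\in(t,1)$ and use \eqref{rate} and the continuity of $u$.

\begin{remark}
Near infinity, formula \eqref{subord} and an error of order $1/n$ already appear in \cite{MFR}. For real zeros, \eqref{subord} is a rescaled form of the subordination relation for free convolution powers \cite{BB}.
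\end{remark}

The accompanying statements about measures in \cite[Theorems 2.1, 2.4 and Corollary 2.6]{MFR} are short consequences. Section~\ref{sec:examples} contains a caveat about the domain of convergence in the second of these theorems.

\begin{cor}\label{cor:measures}
Let $\mu_0$ be a probability measure on a compact convex set $S$, let $\Omega=\C\setminus S$, and let $u_0=\mathcal C^{\mu_0}$.
\begin{enumerate}[(i)]
\item Equation \eqref{hopf} has a unique solution $u$ in $\Omega\times[0,1)$ with initial value $u_0$. For each $t$ there is a positive measure $\mu_t$ of mass $1-t$ on $\conv(\supp\mu_0)$ such that $u(\cdot,t)=\mathcal C^{\mu_t}$ in $\Omega$.
\item If $S$ is a disk and $(z,t)\in\Omega\times[0,1)$, then the equation $z=s-t/u_0(s)$ has exactly one root $s\in\Omega$, and $u(z,t)=u_0(s)$.
\item For $j\ge1$, the moment $m_j(t)=\int y^j\,d\mu_t(y)$ is a polynomial in $t$ of degree at most $j$, determined by $\mu_0$, and $m_j(t)/(1-t)\to m_1(0)^j$ as $t\to1$.
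\item Suppose that $S\subset\R$, that the zeros of all $Q_n$ lie in $S$, and that $\sigma_{n,0}\stackrel{*}{\to}\mu_0$. If $k_n/n\to t\in[0,1)$, then $\sigma_{n,k_n}\stackrel{*}{\to}\mu_t$. The image of $\mu_t/(1-t)$ under $y\mapsto y/(1-t)$ is $\mu_0^{\boxplus 1/(1-t)}$.
\end{enumerate}
\end{cor}

Here $\mu^{\boxplus p}$ is the probability measure on $\R$ whose $R$-transform is $p\,\mathcal R_\mu$, where $\mathcal R_\mu(w)=[\mathcal C^\mu]^{-1}(w)-1/w$ and the functional inverse is taken near $w=0$.

\section{Proof of Theorem~\ref{thm:quant}}\label{sec:proof}

We begin with the geometric fact described in the Introduction.

\begin{prop}\label{prop:ray}
Let $\mu\ne0$ be a finite positive measure on $S$, let $z\in\Omega$, and let $d$ and $D$ be the minimum and the maximum of $|z-y|$ over $y\in S$. Then $w=\mathcal C^\mu(z)$ satisfies
\[
\frac{\mu(S)\,d}{D^2}\le|w|\le\frac{\mu(S)}{d},
\qquad
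\dist\Bigl(z+\frac{\tau}{w},\,S\Bigr)\ge d\quad\text{for all }\tau\ge0.
\]
\end{prop}

\begin{proof}
The upper bound is clear. Next,
\[
\overline w=\int\frac{z-y}{|z-y|^2}\,d\mu(y)=c\,(z-b),
\qquad c=\int\frac{d\mu(y)}{|z-y|^2}\ge\frac{\mu(S)}{D^2},
\]
where $b$ is a weighted mean of points of $S$, so that $b\in S$. This gives the lower bound. It also shows that $\tau/w=\lambda(z-b)$ with $\lambda\ge0$. By convexity, for every $y\in S$,
\[
|z+\lambda(z-b)-y|=(1+\lambda)\,\Bigl|z-\frac{y+\lambda b}{1+\lambda}\Bigr|\ge d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
All $\mathcal O$-estimates below are uniform for $t\in[0,T]$ and $z$ in any compact subset of $\Omega$, with constants depending only on that subset, $S$ and $T$. By Cauchy's formula, such estimates for holomorphic functions can be differentiated in $z$.

\smallskip
\emph{Step 1: approximate solutions.} Define $U_n(z,t)$ by $U_n(z,k/n)=v_{n,k}(z)$ and linear interpolation in $t$. By the Gauss--Lucas theorem, $U_n(\cdot,t)$ is the Cauchy transform of a positive measure of mass $1-t$ on $S$. So $U_n$, $1/U_n$ and $\partial_zU_n$ are $\mathcal O(1)$ by Proposition~\ref{prop:ray}. For $k<nt<k+1$, identity \eqref{euler} says that
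\[
\partial_tU_n=\frac{v_{n,k}'}{v_{n,k}}=\mathcal O(1).
\]
Hence $U_n-v_{n,k}$ and $\partial_zU_n-v'_{n,k}$ are $\mathcal O(1/n)$ for these $t$, and therefore
\begin{equation}\label{approx}
\partial_tU_n=\frac{\partial_zU_n}{U_n}+\mathcal O\Bigl(\frac1n\Bigr),\qquad nt\notin\Z.
\end{equation}

\smallskip
\emph{Step 2: comparison along a segment.} Fix $n\in\N$ and $(z,t)\in K\times[0,T]$, and put
\[
w=U_n(z,t),\qquad \gamma(\tau)=z+\frac{t-\tau}{w},\quad 0\le\tau\le t.
\]
The segment $\gamma$ has length $\mathcal O(1)$, and by Proposition~\ref{prop:ray} its distance from $S$ is at least $\dist(K,S)$. Thus it lies in a compact set $K'\subset\Omega$ that depends only on $S$, $K$ and $T$.

For $N\ge n$ let $\varphi_N(\tau)=U_N(\gamma(\tau),\tau)-w$. This function is continuous and piecewise $C^1$. By \eqref{approx},
\begin{equation}\label{ode}
\varphi_N'=\partial_tU_N-\frac{\partial_zU_N}{w}
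=-\frac{\partial_zU_N}{w\,U_N}\,\varphi_N+\mathcal O\Bigl(\frac1N\Bigr),
\end{equation}
where $U_N$ and its derivatives are evaluated at $(\gamma(\tau),\tau)$. So $|\varphi_N'|\le L\,(|\varphi_N|+1/n)$ with $L=L(S,K,T)$. This means that $\log(|\varphi_N|+1/n)$ is $L$-Lipschitz, and we obtain Gronwall's inequality in both directions of time:
\begin{equation}\label{gronwall}
|\varphi_N(\tau)|+\frac1n\le e^{L}\Bigl(|\varphi_N(\tau')|+\frac1n\Bigr),\qquad \tau,\tau'\in[0,t].
\end{equation}

First take $N=n$ and go backwards. Since $\varphi_n(t)=0$,
\begin{equation}\label{back}
|\varphi_n(0)|+\frac1n\le\frac{e^L}{n}.
\end{equation}
Now take any $N\ge n$ and go forwards. Since $\varphi_N(0)-\varphi_n(0)=(v_{N,0}-v_{n,0})(\gamma(0))$, inequalities \eqref{gronwall} and \eqref{back} give
\begin{equation}\label{key}
|U_N(z,t)-U_n(z,t)|=|\varphi_N(t)|\le e^{2L}\Bigl(\frac1n+\|v_{N,0}-v_{n,0}\|_{K'}\Bigr).
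\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{key}, the sequence $U_n$ is uniformly Cauchy on every $K\times[0,T]$. Its limit $u$ is continuous and holomorphic in $z$, and it is zero-free because $1/U_n=\mathcal O(1)$. Moreover, $\partial_zU_n\to\partial_zu$ in the same sense. Integrating \eqref{approx} in time and letting $n\to\infty$, we get
\[
u(z,t)=u_0(z)+\int_0^t\frac{\partial_zu(z,\tau)}{u(z,\tau)}\,d\tau,
\]
so $u$ is a solution of \eqref{hopf}. Letting $N\to\infty$ in \eqref{key} gives (ii). Since
\[
\varphi_n(0)=v_{n,0}\Bigl(z+\frac{t}{U_n(z,t)}\Bigr)-U_n(z,t),
\]
and the argument of $v_{n,0}$ stays in $K'$, letting $n\to\infty$ in \eqref{back} gives (iii).

Finally, let $V$ be any solution with $V(z,0)=u_0(z)$. Then \eqref{ode} holds with $V$ in place of $U_N$ and with no error term, and $\partial_zV/V$ is bounded on $K'\times[0,T]$ by continuity. So \eqref{key} holds with $V$ and $u_0$ in place of $U_N$ and $v_{N,0}$, with a constant that may depend on $V$ but not on $n$. Letting $n\to\infty$ shows that $V=u$, which completes the proof of (i).
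\end{proof}

\section{Proof of Corollary~\ref{cor:measures}}\label{sec:cor}

We use the standard fact that weak-* convergence of measures on $S$ implies locally uniform convergence of their Cauchy transforms in $\Omega$.

\begin{proof}[Proof of (i)]
Choose polynomials $Q_n$ with zeros in $\supp\mu_0$ and $\sigma_{n,0}\stackrel{*}{\to}\mu_0$. Apply Theorem~\ref{thm:main}, and let $\mu_t$ be any weak-* limit point of $\sigma_{n,\lfloor nt\rfloor}$. It is supported on $\conv(\supp\mu_0)$ by the Gauss--Lucas theorem.
\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{subord}, $z+t/u(z,t)$ is a root. Conversely, let $s\in\Omega$ be a root, and put $w=u_0(s)$. We use a classical averaging argument (see \cite{Mar}): the map $y\mapsto1/(s-y)$ takes $S$ onto a disk, which contains the mean value $w$. Hence $1/w=s-\zeta$ with $\zeta\in S$, and $z=(1-t)s+t\zeta$. Since $z\notin S$ and $S$ is convex, the segment $[s,z]$ lies in $\Omega$.

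As in \eqref{ode}, the function $u(s-\tau/w,\tau)-w$ satisfies a homogeneous linear differential equation for $0\le\tau\le t$. It vanishes at $\tau=0$, hence also at $\tau=t$. Thus $u(z,t)=w$ and $s=z+t/u(z,t)$.
\end{proof}

\begin{proof}[Proof of (iii)]
We may enlarge $S$ to a disk. Put $\zeta(s)=s-1/u_0(s)$, so that $\zeta(s)\to m_1(0)$ as $s\to\infty$. When $s$ runs over a large circle, the point
\[
z(s)=s-\frac{t}{u_0(s)}=(1-t)s+t\zeta(s)=\zeta(s)+\frac{1-t}{u_0(s)}
\]
stays in $\Omega$ and winds once around $S$. By (ii) and integration by parts,
\[
m_j(t)=\frac1{2\pi i}\oint z^j\,u(z,t)\,dz
=-\frac{1}{2\pi i\,(j+1)}\oint\Bigl(\zeta(s)+\frac{1-t}{u_0(s)}\Bigr)^{j+1}u_0'(s)\,ds.
\]
Expand in powers of $1-t$. The constant term vanishes because its integrand decays like $s^{-2}$. The coefficient of $(1-t)^{j+1}$ vanishes because $u_0'/u_0^{j+1}$ has a primitive. The coefficient of $1-t$ is $m_1(0)^j$, because $s\,u_0'(s)/u_0(s)\to-1$.
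\end{proof}

\begin{proof}[Proof of (iv)]
By Theorem~\ref{thm:main}, every weak-* limit point of $\sigma_{n,k_n}$ is a measure on $\R$ with Cauchy transform $u(\cdot,t)$. By the Stieltjes inversion formula, it equals $\mu_t$.

The rescaled measure $\nu$ in the statement has Cauchy transform $u((1-t)z,t)$. By \eqref{subord}, for small $w\neq0$ the inverse of $u(\cdot,t)$ is
\[
u_0^{-1}(w)-\frac tw=\mathcal R_{\mu_0}(w)+\frac{1-t}{w}.
\]
Dividing by $1-t$ and subtracting $1/w$, we get $\mathcal R_\nu=\mathcal R_{\mu_0}/(1-t)$.
\end{proof}

\section{Some examples}\label{sec:examples}

The term $1/n$ in \eqref{rate} has the right order. For even $n$ take $Q_n(z)=(z^2-1)^{n/2}$, so that $v_{n,0}=u_0=z/(z^2-1)$. The leading coefficients of $Q_n^{(k)}$ give, with $t=k/n$,
\[
\int y^2\,d\sigma_{n,k}(y)=\frac{(n-k)(n-k-1)}{n(n-1)}=(1-t)^2-\frac{t(1-t)}{n-1}.
\]
Hence $m_2(t)=(1-t)^2$, and the coefficient of $z^{-3}$ in the expansion of $v_{n,k}(z)-u(z,k/n)$ at infinity is exactly $-t(1-t)/(n-1)$.

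\medskip

The set $S$ must enclose the zeros themselves, and not only the support of their limit distribution $\mu_0$. For $Q_n(z)=z^{n-1}(z-1)$ we have $\mu_0=\delta_0$, while $Q_n^{(k)}$ is a constant multiple of $z^{n-k-1}(z-1+k/n)$. So $v_{n,k_n}$ has a pole that tends to $1-t$, and it cannot converge locally uniformly in $\C\setminus\{0\}$. The convergence outside $\conv(\supp\mu_0)$ stated in \cite[Theorem 2.4]{MFR} should therefore be read as convergence outside a compact convex set containing the zeros, as in Theorem~\ref{thm:main}.

\end{document}
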